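\documentclass{amsart}

\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the dimension formula for divergent geodesics on products of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

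\begin{abstract}
Let $V_1,\dots,V_k$, $k\ge 2$, be non-compact $n$-dimensional hyperbolic spaces of finite volume. Extending a theorem of Cheung, Yang proved that the points of $\T^1(V_1)\times\dots\times\T^1(V_k)$ which diverge under the diagonal geodesic flow form a set of Hausdorff dimension $k(2n-1)-\frac{n-1}{2}$. We give a short proof of this formula. For the lower bound we take a typical geodesic in one factor and fit the cusp excursions of another factor to it. For the upper bound we count dyadic cubes by a single recursion.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Cheung}, Cheung studied the geodesic flow acting simultaneously on $k$ copies of $\mathrm{SL}(2,\Z)\backslash\mathrm{SL}(2,\R)$, and measured the set of points whose forward trajectory eventually leaves every compact set. With one factor, such a trajectory must run straight up the cusp, and the set has codimension $1$. With two or more factors there is another way to diverge: the factors can take turns in the cusp. Cheung showed that the codimension then drops to $\frac12$.

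Yang \cite{Yang} extended this to arbitrary quotients $V=\Gamma\backslash\Hy^n$, where $n\geq 2$ and $\Gamma$ is a non-cocompact lattice of isometries, possibly with torsion. The purpose of this article is to give a short proof of Yang's theorem.

\begin{theorem}[Yang]\label{goal}
Let $k\ge2$, and let $V_i=\Gamma_i\backslash\Hy^n$, $1\le i\le k$, be non-compact and of finite volume. Let the geodesic flow $g_t$ act diagonally on $\mathcal{M}_k=\T^1(V_1)\times\dots\times\T^1(V_k)$, and let $\mathcal{D}_k$ be the set of $v\in\mathcal{M}_k$ such that $g_tv$ diverges as $t\to+\infty$. Then
\[
\dim_H\mathcal{D}_k=k(2n-1)-\frac{n-1}{2}.
\]
\end{theorem}

Much is known about related sets. For the flows on the space of lattices that correspond to singular vectors and matrices, the dimension of the divergent set was found by Cheung \cite{CheungPairs}, Cheung and Chevallier \cite{CC}, Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. An, Guan, Marnat and Shi \cite{AGMS} treated products of such flows with arbitrary speeds, using the covering theorem of \cite{KKLM} and the variational principle of \cite{DFSU}. Their result contains that of \cite{Cheung}, but does not cover general hyperbolic factors. Guan and Wu \cite{GW} recently studied cone actions on products. For a single cusped space, geodesics that diverge on average were studied by Kadyrov and Pohl \cite{KP} and by Riquelme and Velozo \cite{RV}.

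The idea of our proof is as follows. For the lower bound, we fix a typical geodesic in the second factor. By the ergodic theorem it is deep in a cusp along a sequence of times $t_j$ with $t_{j+1}/t_j$ close to $1$. In the first factor we build a Cantor set of geodesics which make one long cusp excursion from each $t_j$ to $t_{j+1}$. The two factors are then never shallow at the same time, and the Cantor set has dimension close to $\frac{n-1}{2}$. For the upper bound, we look at a factor which is deep in a cusp at a given time, and go back to the time at which it entered. This bounds the number of cubes needed at one scale by the numbers needed at much coarser scales.

Several ingredients are taken from \cite{Cheung,Yang}: the reduction to the boundary, the depth function, the Cantor set built from successive cusp points, the use of slicing, and the passage to trajectories that eventually avoid one large compact set. Cantor sets of this kind go back to Good \cite{Good}; see \cite{Munday} for Fuchsian groups. We describe cusp points by disjoint horoballs, following Sullivan \cite{Sullivan}. The fact that a long excursion costs half of the expansion also underlies \cite{EKP,KP}.

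Compared with \cite{Cheung,Yang}, two steps are different, and to our knowledge they are new in this problem. First, those papers choose the geodesic with long excursions first, and must then construct a set of partners of full dimension. This requires a count of rationals in \cite{Cheung}, and a count of cusp points by mixing in \cite{Yang}. We choose in the opposite order, so that almost every partner will do and this construction disappears. Second, their upper bounds follow a trajectory forward through a self-similar covering indexed by tuples of cusp points. By looking backward, we need only one cusp point in one factor at a time.

The article is organized as follows.
\begin{itemize}
\item Section \ref{s:prelim} states the classical facts we use and reduces the theorem to the boundary.
\item Section \ref{s:rays} introduces the depth function and describes typical rays.
\item Section \ref{s:count} counts cusp points near a given one, by counting lattice points in a shell.
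\item Section \ref{s:dim} proves the lower bound and then the upper bound.
\end{itemize}

\begin{notation}
We put $d=n-1$ and write $\|\cdot\|$ for the Euclidean norm. Constants implied by $\ll$ and $\gg$ depend only on $n$, $k$ and the groups $\Gamma_i$.
\end{notation}

\section{Preliminaries and basic reduction}\label{s:prelim}

We use the upper half-space $\Hy^n=\{z=(x,y):x\in\R^d,\ y>0\}$, with boundary $\R^d\cup\{\infty\}$, and identify $x\in\R^d$ with $(x,0)$. We need two classical facts about hyperbolic spaces.

\begin{theorem}\label{classical}
Let $V=\Gamma\backslash\Hy^n$ be non-compact and of finite volume.
\begin{enumerate}
\item \textup{(See \cite{GR}.)} There is a non-empty $\Gamma$-invariant family of pairwise disjoint open horoballs such that the complement of their union has compact image in $V$. If $H_\infty=\{y>1\}$ belongs to the family, then the horizontal translations in $\Gamma$ form a lattice $\Lambda$ in $\R^d$.
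\item \textup{(See \cite{Hopf,Moore}.)} The geodesic flow on $\T^1(V)$ is ergodic for the Liouville measure.
\end{enumerate}
\end{theorem}

We fix such a family for each $\Gamma_i$, and conjugate $\Gamma_i$ so that the family contains $H_\infty$. We also need three standard facts about Hausdorff dimension.

\begin{lemma}\label{dimfacts}
Let $\beta>0$.
\begin{enumerate}
\item \textup{(Products, \cite[Corollary 7.4]{Falconer}.)} For non-empty $E\subset\R^l$ we have $\dim_H(E\times\R^m)=\dim_HE+m$.
\item \textup{(Mass distribution, \cite[Section 4.1]{Falconer}.)} If $E\subset\R^l$ carries a probability measure $\mu$ with $\mu(U)\le A(\diam U)^\beta$ for some $A$ and all sufficiently small sets $U$, then $\dim_HE\ge\beta$.
\item \textup{(Slicing, \cite[Theorem 7.7]{Mattila}.)} If $E\subset\R^l\times\R^m$ and $\dim_H\{x:(x,u)\in E\}\ge\beta$ for almost every $u\in\R^m$, then $\dim_HE\ge m+\beta$.
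\end{enumerate}
\end{lemma}

For $x\in\R^d$ let $\G_x(t)=(x,e^{-t})$, $t\ge0$, be the vertical geodesic ray ending at $x$. Define
\[
\fB_k=\bigl\{(x_1,\dots,x_k)\in(\R^d)^k:\ (\Gamma_1\G_{x_1}(t),\dots,\Gamma_k\G_{x_k}(t))\text{ diverges in }V_1\times\dots\times V_k\bigr\}.
\]
The base point $z$ and the forward endpoint $x$ are smooth coordinates $(z,x)\in\Hy^n\times\R^d$ on the set of unit vectors whose forward endpoint is not $\infty$. Every vector of $\T^1(V_i)$ has a lift in this set, since a lattice cannot fix $\infty$. The ray of $(z,x)$ stays at bounded distance from $\G_x(t)$. Hence the preimage of $\mathcal{D}_k$ in these coordinates is $(\Hy^n)^k\times\fB_k$. The projection to $\mathcal{M}_k$ preserves dimension, because it is locally an isometry or, if there is torsion, the quotient by a finite group of isometries. By Lemma \ref{dimfacts}(1),
\begin{equation}\label{reduction}
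\dim_H\mathcal{D}_k=kn+\dim_H\fB_k .
\end{equation}
So it is enough to prove the following statement.

\begin{proposition}\label{main}
For $k\ge2$ we have $\dim_H\fB_k=kd-\frac d2$.
\end{proposition}

\section{Geodesic rays and cusp points}\label{s:rays}

In this section and the next, $V=\Gamma\backslash\Hy^n$ is any one of the factors. Each horoball of the family other than $H_\infty$ is a Euclidean ball $H_\fa$ tangent to $\R^d$ at a point $\fa$. We call these points \emph{cusp points} and denote their set by $\Q$.

\begin{definition}
The \emph{height} $h(\fa)$ of $\fa\in\Q$ is the reciprocal of the Euclidean diameter of $H_\fa$. For $z=(x,y)\in\Hy^n$ put
\[
f_\infty(z)=y,\qquad f_\fa(z)=\frac{y}{h(\fa)\|z-\fa\|^2},\qquad w(z)=\sup_{\fa\in\Q\cup\{\infty\}}f_\fa(z).
\]
The \emph{depth} of the ray $\G_x$ at time $t$ is
\begin{equation}\label{depth}
W(x,t)=w(\G_x(t))=\max\Bigl\{e^{-t},\ \sup_{\fa\in\Q}\frac{1}{h(\fa)\,(e^{-t}+e^{t}\|x-\fa\|^2)}\Bigr\}.
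\end{equation}
\end{definition}

Thus $H_\fa=\{f_\fa>1\}$. The inversion
\[
\iota_\fa(z)=\fa+\frac{z-\fa}{h(\fa)\|z-\fa\|^2}
\]
is an isometry of $\Hy^n$ with $f_\fa=f_\infty\circ\iota_\fa$, so it exchanges $H_\fa$ and $H_\infty$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For distinct $\fa,\fb\in\Q$ we have $h(\fa)\ge1$ and $\|\fa-\fb\|\ge(h(\fa)h(\fb))^{-1/2}$.
\item The function $\log w$ is $1$-Lipschitz on $\Hy^n$, and $w$ descends to an unbounded function on $V$ with compact sublevel sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ball $H_\fa$ misses $H_\infty$, so its diameter is at most $1$. If $H_\fa$ and $H_\fb$ have radii $r$ and $r'$, disjointness gives $\|\fa-\fb\|^2+(r-r')^2\ge(r+r')^2$, that is, $\|\fa-\fb\|^2\ge4rr'$.

(2) The function $\log f_\fa$ is the signed hyperbolic distance to $\partial H_\fa$, positive inside. This is clear for $\fa=\infty$, and follows in general by applying $\iota_\fa$. At each point at most one $f_\fa$ exceeds $1$. So $\log w$ is finite, $1$-Lipschitz, $\Gamma$-invariant and unbounded above. For $R\geq1$, a point with $w\le R$ is within distance $\log R$ of the complement of the horoballs, and this complement has compact image in $V$.
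\end{proof}

We write $\Q_i$ and $W_i$ for the objects attached to $V_i$. By Lemma \ref{basic}(2),
\begin{equation}\label{criterion}
(x_1,\dots,x_k)\in\fB_k\iff\max_{1\le i\le k}W_i(x_i,t)\to\infty\quad\text{as }t\to\infty .
\end{equation}
Next we show that a typical ray does not wait long between deep visits to the cusps.

\begin{lemma}\label{typical}
For almost every $x\in\R^d$ and every $\theta>1$,
\[
\max_{T\le t\le\theta T}W(x,t)\to\infty\quad\text{as }T\to\infty .
\]
\end{lemma}

\begin{proof}
For each positive integer $R$, the vectors based in $\{w>R\}$ form a non-empty open subset of $\T^1(V)$, of normalized Liouville measure $m_R>0$. By Theorem \ref{classical}(2) and Birkhoff's theorem, for almost every $v$ and every $R$, the orbit of $v$ spends time $(m_R+o(1))T$ in this set during $[0,T]$. It therefore visits the set during $[T,\theta T]$ for all large $T$.

In the coordinates $(z,x)$ the Liouville measure is equivalent to Lebesgue measure. So for almost every $x$, some vector $(z,x)$ has the property just described. Its ray stays at bounded distance from $\G_x(t)$, and $\log w$ is Lipschitz. The lemma follows.
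\end{proof}

\section{Counting cusp points near a given one}\label{s:count}

For the lower bound we use only the non-empty set $\Q^0=\Q\cap\Gamma\infty$. The points produced below are successive cusp points of $\fa$, essentially in the sense of \cite{Yang}.

\begin{lemma}\label{count}
There is a constant $C\ge1$ such that, for every $\fa\in\Q^0$ and every $X\ge Ch(\fa)$, at least $C^{-1}(X/h(\fa))^{d/2}$ points $\fb\in\Q^0$ satisfy
\[
\frac X2\le h(\fb)\le X\qquad\text{and}\qquad\|\fb-\fa\|\le\frac{C}{\sqrt{h(\fa)X}} .
\]
\end{lemma}

\begin{proof}
Fix $\fc\in\Q^0$ once and for all. Every point of $\fc+\Lambda$ lies in $\Q^0$ and has height $h(\fc)$. Choose $\gamma\in\Gamma$ with $\gamma\infty=\fa$. Then $\phi=\iota_\fa\circ\gamma$ preserves $H_\infty$, so it is a Euclidean isometry preserving $y$.

For $u\in\R^d\setminus\{\fa\}$, the identity $\|\iota_\fa z-\iota_\fa u\|=\|z-u\|/(h(\fa)\|z-\fa\|\,\|u-\fa\|)$ shows that $\iota_\fa$ divides the diameter of a horoball based at $u$ by $h(\fa)\|u-\fa\|^2$. Since $\gamma=\iota_\fa\circ\phi$, each $u\ne\fa$ in $\phi(\fc+\Lambda)$ gives a different point $\fb=\iota_\fa(u)$ of $\Q^0$, with
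\[
h(\fb)=h(\fc)h(\fa)\|u-\fa\|^2,\qquad\|\fb-\fa\|=\frac{1}{h(\fa)\|u-\fa\|}.
\]
Put $R=\sqrt{X/(h(\fc)h(\fa))}$ and take $u$ in the shell $R/\sqrt2\le\|u-\fa\|\le R$. Then $X/2\le h(\fb)\le X$ and $\|\fb-\fa\|^2\le2h(\fc)/(h(\fa)X)$. As $\phi(\fc+\Lambda)$ is an isometric copy of $\Lambda$, the shell contains $\gg R^d$ of its points once $R$ exceeds a constant depending only on $\Lambda$.
\end{proof}

\section{Hausdorff dimension of the divergent set}\label{s:dim}

\subsection{Lower bound}

We first construct rays in a single factor which make one long excursion between each pair of consecutive prescribed times.

\begin{proposition}\label{cantor}
Let $\lambda>1$, and let $0<t_1<t_2<\cdots$ satisfy $t_{j+1}-t_j\to\infty$ and $t_{j+1}\le\lambda t_j$ for all $j$. Put $\delta(t)=\min_j|t-t_j|$, and let $C$ be as in Lemma \ref{count}. Then the set of $x\in\R^d$ such that
\begin{equation}\label{tent}
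W(x,t)\ge\frac{e^{\delta(t)}}{10C^2}\quad\text{for all large }t
\end{equation}
has Hausdorff dimension at least $\frac{d}{2\lambda}$.
\end{proposition}

\begin{proof}
Fix $0<s<d/2$, and put
\[
X_j=e^{t_j},\qquad N_j=\bigl\lceil(X_{j+1}/X_j)^s\bigr\rceil,\qquad\rho_j=\frac{3C}{\sqrt{X_jX_{j+1}}}.
\]
Discarding finitely many $t_j$ does not affect \eqref{tent}. So we may assume that $X_1$ is large and that, for all $j$,
\[
X_{j+1}/X_j\ge81C^2\qquad\text{and}\qquad N_j\le C^{-1}(X_{j+1}/X_j)^{d/2}.
\]
In particular $\rho_j\le1/(3X_j)$.

We build a tree of points of $\Q^0$ in which the points of level $j$ have height in $[X_j/2,X_j]$. Lemma \ref{count} provides a root, of level $1$. For each point $\fa$ of level $j$, it also provides $N_j$ children of level $j+1$ within distance $\sqrt2\,\rho_j/3$ of $\fa$. Around each point of level $j$ we place the closed ball of radius $\rho_j$. Since $\rho_{j+1}\le1/(3X_{j+1})\le\rho_j/3$, the ball of a child lies in the ball of its parent. By Lemma \ref{basic}(1), distinct points of level $j$ are at least $1/X_j$ apart, so their balls are at least $1/(3X_j)$ apart. Let $F$ be the set of points which lie in a ball of every level.

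Let $x\in F$ and $t_j\le t\le t_{j+1}$. Using in \eqref{depth} the point of level $j$ whose ball contains $x$, we get
\[
\frac1{W(x,t)}\le X_j\bigl(e^{-t}+e^t\rho_j^2\bigr)=e^{t_j-t}+9C^2e^{t-t_{j+1}}\le10C^2e^{-\delta(t)} .
\]
So every point of $F$ satisfies \eqref{tent}.

Let $\mu$ be the probability measure on $F$ which gives each ball of level $j$ the mass $(N_1\cdots N_{j-1})^{-1}\le(X_1/X_j)^s$. A set $U$ with $1/(3X_{j+1})\le\diam U<1/(3X_j)$ meets at most one ball of level $j$. As $X_{j+1}\le X_j^\lambda$,
\[
\mu(U)\le X_1^sX_j^{-s}\le X_1^sX_{j+1}^{-s/\lambda}\le X_1^s\,(3\diam U)^{s/\lambda}.
\]
Hence $\dim_HF\ge s/\lambda$ by Lemma \ref{dimfacts}(2). Now let $s\to d/2$.
\end{proof}

We now let the second factor prescribe the times.

\begin{theorem}\label{fibre}
For almost every $x_2\in\R^d$, the set $\{x_1\in\R^d:(x_1,x_2)\in\fB_2\}$ has Hausdorff dimension at least $d/2$.
\end{theorem}

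\begin{proof}
Let $x_2$ satisfy the conclusion of Lemma \ref{typical} for $V_2$, and fix $\theta>1$. For $j\geq1$ choose $t_j\in[\theta^{2j},\theta^{2j+1}]$ at which $W_2(x_2,\cdot)$ attains its maximum over this interval. Then
\[
W_2(x_2,t_j)\to\infty,\qquad t_{j+1}-t_j\to\infty,\qquad t_{j+1}\le\theta^3t_j .
\]
By Proposition \ref{cantor} for $V_1$, the points $x_1$ satisfying \eqref{tent} form a set of dimension at least $d/(2\theta^3)$. Take such an $x_1$. For large $t$, let $t_j$ be a term of the sequence nearest to $t$. Since $\log W_2(x_2,\cdot)$ is $1$-Lipschitz,
\[
W_1(x_1,t)\,W_2(x_2,t)\gg e^{|t-t_j|}\cdot e^{-|t-t_j|}\,W_2(x_2,t_j)=W_2(x_2,t_j).
\]
The right side tends to infinity with $t$, so $(x_1,x_2)\in\fB_2$ by \eqref{criterion}. Now let $\theta\to1$.
\end{proof}

Since $\fB_k\supset\fB_2\times(\R^d)^{k-2}$, Theorem \ref{fibre} and Lemma \ref{dimfacts}(3) give
\begin{equation}\label{lower}
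\dim_H\fB_k\ge(k-1)d+\frac d2 .
\end{equation}

\subsection{Upper bound}

Put $\alpha=kd-\frac d2$. A \emph{cube of generation $N$} is a half-open dyadic cube of side $2^{-N}$. Given positive integers $L,N_0$ and a cube $Q_0\subset(\R^d)^k$ of generation $0$, define
\[
E=E(L,N_0,Q_0)=\Bigl\{\x=(x_1,\dots,x_k)\in Q_0:\ \max_{1\le i\le k}W_i(x_i,N\log2)>2^L\text{ for all integers }N\ge N_0\Bigr\}.
\]
Let $S_N$ be the number of cubes of generation $N$ which meet $E$.

\begin{lemma}\label{recursion}
There is a constant $K$, depending only on $k$ and $n$, such that for all $N\ge N_0$,
\[
S_N\le K\sum_{0\le m<N-L}2^{\alpha(N-m)}S_m .
\]
\end{lemma}

\begin{proof}
Let $\x\in E$. By \eqref{depth}, there are an index $i$ and a point $\fa\in\Q_i$ with
\[
h(\fa)\bigl(2^{-N}+2^N\|x_i-\fa\|^2\bigr)<2^{-L}.
\]
Let $m\ge0$ be the integer with $2^m\le h(\fa)<2^{m+1}$. The two terms on the left give, respectively,
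\[
m<N-L\qquad\text{and}\qquad\|x_i-\fa\|<2^{-(N+m)/2}\le2^{-m}.
\]

Fix $m$. There are at most $S_m$ possibilities for the cube $Q$ of generation $m$ containing $\x$, and $k$ possibilities for $i$. The point $\fa$ lies within $2^{-m}$ of the $i$th projection of $Q$. By Lemma \ref{basic}(1), cusp points of height less than $2^{m+1}$ are more than $2^{-m-1}$ apart. So the number of possibilities for $\fa$ is bounded in terms of $d$.

Once $Q$, $i$ and $\fa$ are chosen, $x_i$ lies in a given ball of radius $2^{-(N+m)/2}\geq 2^{-N}$. This ball meets at most a constant times $2^{d(N-m)/2}$ cubes of generation $N$ in $\R^d$. Each of the other $k-1$ coordinates lies in one of $2^{d(N-m)}$ such cubes. This leaves at most a constant times $2^{\alpha(N-m)}$ possibilities for the cube of generation $N$ containing $\x$. Summing over $m$ proves the lemma.
\end{proof}

Fix $\epsilon>0$, and choose $L$ so large that $K\sum_{l>L}2^{-\epsilon l}\le1$. For given $N_0$ and $Q_0$, choose $A$ such that $S_N\le A\,2^{(\alpha+\epsilon)N}$ for all $N<N_0$. The same bound then holds for all $N$ by induction, since Lemma \ref{recursion} gives
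\[
S_N\le A\,2^{(\alpha+\epsilon)N}\cdot K\sum_{0\le m<N-L}2^{-\epsilon(N-m)}\le A\,2^{(\alpha+\epsilon)N}.
\]
Hence $\dim_HE\le\alpha+\epsilon$. By \eqref{criterion}, the countably many sets $E(L,N_0,Q_0)$ with this value of $L$ cover $\fB_k$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{upper}
\dim_H\fB_k\le kd-\frac d2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{goal}]
The bounds \eqref{lower} and \eqref{upper} prove Proposition \ref{main}. By \eqref{reduction},
\[
\dim_H\mathcal{D}_k=kn+k(n-1)-\frac{n-1}{2}=k(2n-1)-\frac{n-1}{2}.\qedhere
\]
\end{proof}

\begin{remark}
The factors need not have the same dimension. If $\dim V_i=n_i$, put a factor of smallest dimension first in Theorem \ref{fibre}, and take $\alpha=\sum_i(n_i-1)-\frac12\min_i(n_i-1)$ in Lemma \ref{recursion}. The same proof then shows that $\mathcal{D}_k$ has Hausdorff codimension $\frac12\min_i(n_i-1)$.
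\end{remark}

\end{document}
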